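# Exact pattern-recalling processes in quantum Hopfield networks and the breakdown of the static approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recall in a Hopfield network with a transverse field can be modelled by the Glauber dynamics of the quantum Monte Carlo method. The known overlap equations for this process rely on the static approximation or on an equipartitioning assumption. For a fixed number of patterns, we derive the flow with neither assumption and with error bounds that are uniform in the Trotter number. After a change of time scale, Inoue's equation is correct at linear order. The true cubic term has a memory kernel, which we compute. For asymmetric connections we obtain a global condition for the loss of recall, which is sharp for normal pattern matrices. Inoue's two-pattern network cycles forever if $\tanh\beta\Gamma>\Gamma$ and forgets if $\tanh\beta\Gamma<\Gamma$. Finally, we prove that the static approximation can fail. Near the quantum critical point there are stable recall cycles that wind around the imaginary-time circle and survive for times exponential in the number of neurons.

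## 1. Introduction

The Hopfield model [1] is the standard solvable model of associative memory. Its equilibrium phases under thermal noise were found by Amit, Gutfreund and Sompolinsky [2]. Coolen and Ruijgrok [3] derived the flow of the overlaps far from saturation. With asymmetric connections this flow can have limit cycles, studied recently for two patterns in [4]. The equilibrium effects of a transverse field were analysed by Nishimori and Nonomura [5].

To treat recall under quantum noise, Inoue [6, 7] considered the single-spin Glauber dynamics of the Suzuki–Trotter representation. For a pattern matrix $A$, inverse temperature $\beta$ and transverse field $\Gamma$, he proposed the flow

$$
\frac{d\mathbf m}{dt'}=-\mathbf m+\mathbb E_\xi\Bigg[\frac{\boldsymbol\xi\, h_\xi}{\sqrt{h_\xi^2+\Gamma^2}}\tanh\beta\sqrt{h_\xi^2+\Gamma^2}\Bigg],\qquad h_\xi=\boldsymbol\xi\cdot A\mathbf m. \tag{1}
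$$

Two assumptions enter. Each neuron is taken to be in equilibrium with its instantaneous field, and the overlap is taken to be equal on all $M$ Trotter slices. The latter is the *static approximation*. The method was extended to non-stoquastic Hamiltonians in [8]. Bapst and Semerjian [9] compared Monte Carlo and Schrödinger annealing in simple mean-field models.

The closest later work is that of Coolen and Nikoletopoulos [10]. They identified the time scale $M^2$ and improved (1) for the ferromagnet by dynamical replica theory. Their closure assumes equipartitioning and, as they point out, is approximate. Their treatment of slice-dependent observables requires $M\ll N^{1/3}$, where $N$ is the number of neurons.

In this paper we make no closure assumption. We obtain:

- the exact flow on every slice whenever $\log M=o(N)$, and its Trotter limit (Result 1);
- an explicit closed equation at cubic order (Result 2);
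- the phase boundary for asymmetric connections, for initial overlaps of any size (Results 3 and 4);
- stable cycles that violate the static approximation (Result 5).

We use several known tools. The linear response of the kinetic Ising chain goes back to Glauber [11], with later exact results in [12, 13]. Voter-model duality and monotone coupling are treated in [14]. Section 5.1 combines an analogue of Newman's Gaussian inequality [15], the dual form of transport-information inequalities [16], and the notion of a storage function [17]. Winding states are familiar in the Ginzburg–Landau equation [18] and in rings of oscillators [19].

The plan is the following. Section 2 defines the network. Section 3 introduces the Monte Carlo process and gives estimates for one neuron. Section 4 derives the flows, section 5 applies them to asymmetric connections, and section 6 is a summary.

## 2. The quantum Hopfield model

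Neuron $i$ carries the pattern vector $\boldsymbol\xi_i\in\{\pm1\}^p$. These vectors are independent and uniform. The number $p$ and the real $p\times p$ matrix $A$ are fixed. For symmetric $A$ the Hamiltonian is

$$
H=-\frac1{2N}\sum_{i,j}(\boldsymbol\xi_i\cdot A\boldsymbol\xi_j)\,\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x .
$$

For asymmetric $A$ the model is defined, as in [7], by the local fields of the next section.

The neurons with $\boldsymbol\xi_i=\boldsymbol\xi$ form the *sublattice* $\boldsymbol\xi$, of size $N_\xi$. We write $\mathbb E_\xi$ for the uniform average over $\boldsymbol\xi$, and put $d_N=\sum_\xi|N_\xi/N-2^{-p}|$. The susceptibility of a free spin is

$$
\chi=\chi(\Gamma)=\frac{\tanh\beta\Gamma}{\Gamma}.
$$

## 3. The quantum Monte Carlo process

### 3.1. Trotter rings

The Suzuki–Trotter decomposition [20] turns each neuron into a ring of Ising spins $\sigma_i(x)$. Here $x\in\delta\mathbb Z/\beta\mathbb Z$ is imaginary time and $\delta=\beta/M$. Neighbouring spins are coupled by $B=\frac12\log\coth\delta\Gamma$. Define

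$$
\hat{\mathbf m}(x)=\frac1N\sum_i\boldsymbol\xi_i\sigma_i(x),\qquad \bar\sigma_x=\frac{\sigma(x-\delta)+\sigma(x+\delta)}2 .
$$

When a spin of ring $i$ is updated, its new value has mean

$$
\tanh\big(\delta h(x)+2B\bar\sigma_x\big),\qquad h(x)=\boldsymbol\xi_i\cdot A\hat{\mathbf m}(x). \tag{2}
$$

The local field in [7] is printed with $B/2$ in place of $B$. The Trotter weight used there requires $B$, as in [10].

Put

$$
\gamma=\tanh 2B=\frac1{\cosh2\delta\Gamma},\quad R=\frac2{\gamma\delta^2},\quad \kappa=\frac{2\sinh\delta\Gamma}{\delta},\quad \chi_M=\delta\coth(\delta\Gamma)\tanh\beta\Gamma .
$$

Each spin is updated at rate $R$, which fixes the unit of time. As $M\to\infty$, $\kappa\to2\Gamma$ and $\chi_M\to\chi$.

Throughout, $\Gamma$ lies in a compact subset of $(0,\infty)$, $\beta$ is bounded away from zero, and $\delta$ is small. Positive constants $C,c$ and $O(\cdot)$ terms never depend on $M$ or $N$. They depend on $\beta$ only where we say so.

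### 3.2. One ring in a given field

Consider one ring evolving by (2) in a prescribed field with $|h(x,t)|\le h_0$, where $h_0$ is fixed. Let $J_x=1-\bar\sigma_x^2$, the indicator that the two neighbours of $x$ disagree. Define the *kink density*

$$
\hat\rho_x=\frac{1-\gamma^2+\gamma^2J_x}{2\gamma\delta}.
$$

Write $\sigma_U=\prod_{x\in U}\sigma(x)$. By the addition formula for $\tanh$, the generator is $\mathcal L_0+V_h$, where $\mathcal L_0$ is the zero-field generator and

$$
V_h\sigma_U=\sum_{x\in U}\sigma_{U\setminus x}F_x,\qquad F_x=\frac{4\hat\rho_x\,\delta^{-1}\tanh\delta h(x)}{1+\gamma\bar\sigma_x\tanh\delta h(x)} .
$$

Treating $J_x=0$ and $J_x=1$ separately gives

$$
F_x=4h\hat\rho_x\big(1+O(\delta^2h^2)\big)+O(\delta^2h^2)\,\bar\sigma_x. \tag{3}
$$

The first error depends on the configuration only through $J_x$, and the second does not depend on it.

Let $\mu_t$ be the law of the ring, $s=\mu_t(\sigma(x))$ and $\rho=\mu_t(\hat\rho_x)$. With $\Delta$ the lattice Laplacian of spacing $\delta$,

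$$
\partial_ts=(\Delta-\kappa^2)s+\mu_t(F_x). \tag{4}
$$

The update (2) is increasing in the field and in the neighbouring spins. Rings with ordered fields and ordered initial states can therefore be coupled so that they stay ordered.

The zero-field equilibrium $\pi$ has transfer matrix $e^{\delta\Gamma\sigma^x}$. For points listed in order around the ring,

$$
\pi(\sigma(0)\sigma(r))=g(r):=\frac{\cosh\Gamma(\beta-2r)}{\cosh\beta\Gamma},\qquad \pi\big(\sigma(x_1)\cdots\sigma(x_4)\big)=g(x_2-x_1+x_4-x_3).
$$

For $y,z\in[\delta,\beta-\delta]$, the addition formula for $\cosh$ then gives

$$
\pi\big(\hat\rho_0\,\sigma(y)\sigma(z)\big)=-\frac{\sinh2\delta\Gamma}{4\delta\Gamma}\,g'(|y-z|). \tag{5}
$$

In particular $4\pi(\hat\rho_0)=\kappa^2\chi_M$.

Let $S=\delta\sum_x\sigma(x)$. Then $\mathcal L_0S=-\kappa^2S$ and $\pi(S^2)=\beta\chi_M$. The Dirichlet form of $\mathcal L_0$ is

$$
\mathcal E(f,f')=\sum_ew_e(f_+-f_-)(f'_+-f'_-).
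$$

Here $e$ runs over pairs $\sigma^-<\sigma^+$ that differ at one site, $f_\pm=f(\sigma^\pm)$, and $w_e$ is the equilibrium flux from $\sigma^-$ to $\sigma^+$. Hence

$$
2\delta\sum_ew_e(f_+-f_-)=\mathcal E(S,f)=\kappa^2\pi(Sf). \tag{6}
$$

### 3.3. Bounds on the kink density

For a signed measure $\mu$ define

$$
|\mu|_k=\max_{|U|\le k}|\mu(\sigma_U)|,\qquad \|\mu\|_k=|\mu|_k+\delta^{-1}\max_{|U|\le k,\,x}|\mu(\sigma_UJ_x)| .
$$

Only a bounded range of $k$ will occur. Let $P_t=e^{t\mathcal L_0}$, $\|h\|=\max_x|h(x)|$ and $\psi(t)=t^{-1/2}e^{-\Gamma^2t}$. We claim that

$$
|\mu V_h|_k\le C\|h\|\,\|\mu\|_k,\qquad\qquad \|\mu P_t\|_k\le C\psi(t)\,|\mu|_{k+2}\quad\text{if }\mu(1)=0. \tag{7}
$$

The first bound follows from (3). Note also that $\mu V_h$ has total mass zero.

For the second bound, observe that at zero field a spin copies each neighbour at rate $\delta^{-2}$ and is replaced by a fair coin at rate $\kappa^2$. Tracing spins backwards in time gives coalescing random walks killed at rate $\kappa^2$.

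Given the walks and the coins, $\sigma_UJ_x$ at time $t$ is a combination of initial monomials of degree at most $k+2$. Its coefficients have total modulus at most one. It contributes nothing if all walks are killed, because it is then constant. It also vanishes if the walks from $x\pm\delta$ merge while both are alive.

Let $\mathcal A_r$ be the event that they have not so merged by backward time $r\le1$. Their meeting time $\tau$ satisfies $\mathbb P(\tau>r)\le C\delta/\sqrt r$. Therefore

$$
\mathbb P(\mathcal A_r)\le \mathbb P(\tau>r)+2\kappa^2\,\mathbb E\min(\tau,r)\le C\delta/\sqrt r .
$$

Take $r=\min(t,1)$. Given the history up to $r$, some walk survives to time $t$ with probability at most $(k+2)e^{-\kappa^2(t-r)}$. This survival bound also handles the terms without $J_x$. Since $\kappa\ge2\Gamma$, (7) follows.

Duhamel's formula reads

$$
\mu_t=\pi+(\mu_0-\pi)P_t+(\mathcal T\mu)_t,\qquad (\mathcal T\mu)_t=\int_0^t\mu_rV_{h(r)}P_{t-r}\,dr. \tag{8}
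$$

For a probability measure, $\|\mu\|_k=\|\mu\|_0$. So for $t\le1$,

$$
\|\mu_t\|_0\le Ct^{-1/2}+C\int_0^t(t-r)^{-1/2}\|\mu_r\|_0\,dr .
$$

Apply the singular Gronwall inequality [21, Lemma 7.1.1], and restart at time $t-1$ if $t>1$. For every initial law we obtain

$$
\|\mu_t\|_k+\rho(x,t)\le C(1+t^{-1/2}). \tag{9}
$$

We also need a local form of (7). Divide each term in the two norms by $1+d$, where $d$ is the largest distance from the origin to a site in that term. Both bounds (7) hold for these weighted norms. The first also holds with the weighted norm on the left, the unweighted norm on the right, and $\|h\|$ replaced by

$$
\|h\|_*=\max_x\frac{|h(x)|}{1+|x|}.
$$

Only the second bound needs a further argument. It acquires a factor $C(1+W)$, where $W$ is the largest displacement of the walks. After time $r$ this factor is absorbed into the survival probability by the Cauchy–Schwarz inequality. Before time $r$, let $W_j$ be the largest displacement during $[2^{-j-1}r,2^{-j}r]$. The Markov property gives

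$$
\mathbb E[W_j^2;\mathcal A_r]\le C\delta r^{-1/2}2^{-j/2}.
$$

Summing $W_j\le2^{-j/4}+2^{j/4}W_j^2$ over $j\ge0$ completes the proof.

### 3.4. Dependence on the field

Let $s,s'$ belong to two fields $h,h'$ and the same initial law. With $C$ depending on $\beta$, we show that

$$
\|s'(t)-s(t)\|\le C\int_0^t(1+r^{-1/2})\,\|h'(r)-h(r)\|\,dr. \tag{10}
$$

Couple two rings in the field $h'$ that differ initially only at $y$, and put $b=\delta h_0$. An updated site becomes a disagreement with probability at most $0$, $(1+b)/2$ or $1$, according as none, one or both of its neighbours are disagreements. Let $I^y$ be the set-valued process that starts at $\{y\}$ and has exactly these probabilities. It dominates the set of disagreements.

The set $I^y$ is always an arc. Until it is empty or full, its size increases at rate at most $R(1+b)$ and decreases at rate at least $R(1-b)$. With $\theta=(1-b)/(1+b)$, the process $\sum_{0\le j<|I^y|}\theta^j$ is therefore a supermartingale. By rotation invariance, at every time,

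$$
\sum_y\mathbb P(x\in I^y)=\mathbb E|I^0|\le\theta^{-M}\le e^{3\beta h_0}.
$$

Also $0\le\partial F_y/\partial h\le C\hat\rho_y$. Duhamel's formula for the two generators gives

$$
|s'-s|(x,t)\le C\int_0^t\|h'(r)-h(r)\|\sum_y\rho(y,r)\,\mathbb P(x\in I^y_{t-r})\,dr .
$$

Together with (9), this proves (10).

## 4. Derivation of the exact flows

### 4.1. The self-consistent master equation

Attach one ring to each sublattice and impose

$$
\frac{d\mu_\xi}{dt}=\mu_\xi(\mathcal L_0+V_{h_\xi}),\qquad h_\xi=\boldsymbol\xi\cdot A\mathbf m,\qquad \mathbf m(x,t)=\mathbb E_\xi[\boldsymbol\xi\,s_\xi(x,t)]. \tag{11}
$$

This smooth equation on a compact state space has a unique global solution. We let the rings of the network start independently, which includes any deterministic configuration. We take $\mu_\xi(0)$ to be their average initial law on sublattice $\boldsymbol\xi$.

For fixed $M$, convergence of the network to (11) is a standard law of large numbers [22]. The difficulty is that $R$ grows like $M^2$. In this subsection and the next, constants may depend on $\beta$ and on a time horizon $t_1$.

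Suppose $d_N\le\eta$, with $\eta$ small, and put $e(t)=4\eta e^{\lambda t}$. Couple ring $i$ to two rings $\sigma_i^\pm$ that have the same initial state and the deterministic fields

$$
h_{\xi_i}\pm e(t)\sum_{\mu,\nu}|A_{\mu\nu}| .
$$

These comparison rings are independent for different $i$. By (10), their sublattice means satisfy $0\le s^+_\xi-s^-_\xi\le e(t)/2$ if $\lambda$ is a large enough constant.

Consider the event that all the sums

$$
\frac1N\sum_{i:\,\boldsymbol\xi_i=\boldsymbol\xi}\big(\sigma_i^\pm(x,t)-s_\xi^\pm(x,t)\big),\qquad t\le t_1,
$$

have modulus at most $2^{-p}\eta$. Apply Hoeffding's inequality on a time grid of mesh $c\eta/R$. Apply it also to the fraction of rings updated at $x$ between consecutive grid times. The event fails with probability at most $CM^3\eta^{-1}e^{-cN\eta^2}$.

On this event, as long as $\sigma_i^-\le\sigma_i\le\sigma_i^+$ for all $i$, each component of $\hat{\mathbf m}-\mathbf m$ is bounded by $\eta+e(t)/2+d_N\le e(t)$. The true fields then lie between the comparison fields, so the next update preserves the order. Induction over the updates gives

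$$
\mathbb P\Big(\max_{x,\ t\le t_1}|\hat{\mathbf m}-\mathbf m|>C\eta\Big)\le CM^3\eta^{-1}e^{-cN\eta^2}. \tag{12}
$$

### 4.2. The Trotter limit

Call an initial state *classical* if every ring is constant in $x$. Fix the sublattice magnetizations of such a state and let $M\to\infty$.

First take one ring and a smooth prescribed field $h$. Put $S_h=\delta\sum_xh(x)\sigma(x)$. Under the zero-field dynamics,

$$
Y_t=\tfrac12\big(S_h(t)-S_h(0)\big)+\tfrac12\int_0^tS_{(\kappa^2-\Delta-\partial_t)h}(r)\,dr
$$

is a bounded martingale with jumps $\pm\delta h$. The backward walks converge to killed coalescing Brownian motions, so all spin correlations converge. The limit is the continuum noisy voter model of [23], here on a circle. Since $Y$ is linear in the spins, the joint finite-dimensional laws of $Y$ and $\sigma(x,t)$ converge.

A flip with $J_x=1$ moves a kink. Every other flip creates or annihilates a pair of kinks. In a time $r\le1$, from any configuration and with or without the field:

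- the expected number of moves is at most $C\delta^{-2}\sqrt r$, by (9);
- the expected number of creations is at most $C/\delta$;
- the number of annihilations exceeds the number of creations by at most $M$.

Thus the quadratic variation $[Y]$ has conditional mean increments at most $C(\sqrt r+\delta)$, and $Y$ is tight by Aldous's criterion. Martingales with uniformly bounded jumps that converge in law do so jointly with their quadratic variations [24, section VI.6].

The path law in the field $h$ has a density with respect to the zero-field law. It is the stochastic exponential of the martingale $Y'$ whose jumps are the ratios of the flip rates minus one. These jumps are $\pm\tanh\delta h$ for moves and $O(\delta)$ otherwise. The counts above show that $[Y'-Y]_t$ has mean $O(\delta)$. They also bound the relative entropy of the two path laws, so the densities are uniformly integrable. Consequently $s(x,t)$ converges to

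$$
s[h](x,t)=\big\langle\sigma(x,t)\,e^{Y_t-[Y]_t/2}\big\rangle_0, \tag{13}
$$

where the average refers to the limiting zero-field process.

By (4) and (9), the magnetizations are equicontinuous in $(x,t)$, so the convergence is uniform. By (10), the map $s[h]$ and the convergence extend to continuous $h$. Every limit point of the flows (11) therefore solves

$$
\mathbf m=\mathbb E_\xi\big[\boldsymbol\xi\,s_\xi[\boldsymbol\xi\cdot A\mathbf m]\big]. \tag{14}
$$

The continuous solution is unique, by (10) and Gronwall's inequality. We have proved the following.

**Result 1.** *For every $A$, $\beta$, $\Gamma$ and every initial configuration, the overlaps on all slices follow (11), with the error bound (12). The error tends to zero in probability whenever $\log M=o(N)$. For classical initial states the flow converges as $M\to\infty$, uniformly on bounded time intervals, to the solution of (14).*

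Call a state *Trotter-symmetric* if each $\mu_\xi$ is invariant under rotations of the ring. Classical states have this property, and (11) preserves it. For these states $\mathbf m$ does not depend on $x$.

To compare with (1), we use (3) and (4). For $t$ bounded away from zero,

$$
\partial_t\mathbf m=\Delta\mathbf m-\kappa^2\mathbf m+4\,\mathbb E_\xi[\boldsymbol\xi\,h_\xi\rho_\xi]+O(\delta^2). \tag{15}
$$

In a constant field the equilibrium value of $\rho$ tends to $\Gamma^2\tanh(\beta\sqrt{h^2+\Gamma^2})/\sqrt{h^2+\Gamma^2}$. Inserting this value and dropping $\Delta\mathbf m$ gives (1), with $t'=4\Gamma^2t$. The first replacement is examined next, and the second in section 5.4.

### 4.3. The memory kernel

Let $|h|\le\varepsilon\le1/2$. Iterating (8) gives

$$
\mu=\pi+\mathcal T\pi+\mathcal T^2\pi+\mathcal T^3\mu+(1+\mathcal T+\mathcal T^2)\big[(\mu_0-\pi)P\big].
$$

By (7), each $\mathcal T$ costs a factor $C\varepsilon$ and a convolution with $\psi$. By (9), $\mathcal T^3\mu=O(\varepsilon^3)$. The last term decays exponentially, and is $O(\varepsilon^3)$ for $t\ge t_\varepsilon:=C\log(1/\varepsilon)$.

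Let $V^1$ and $\mathcal T_1$ be obtained by replacing $F_x$ with $4h\hat\rho_x$. By (3), for $t\ge t_\varepsilon$,

$$
\big\|\mu_t-\pi-(\mathcal T_1\pi)_t-(\mathcal T_1^2\pi)_t\big\|_1\le C(\varepsilon^3+\delta^2\varepsilon^2). \tag{16}
$$

The first-order term is odd under a global spin flip, so it vanishes on $\hat\rho_x$. Hence

$$
\mu_t(F_x)=\kappa^2\chi_Mh+4h\,Q(h,h)+O(\varepsilon^4+\delta^2\varepsilon^3), \tag{17}
$$

where $Q$ is the bilinear form

$$
Q(h,h')(x,t)=\iint_{0<r'<r<t}\big(\pi V^1_{h'(r')}P_{r-r'}V^1_{h(r)}P_{t-r}\big)(\hat\rho_x)\,dr'\,dr .
$$

By (7), the integrand is at most

$$
C\psi(t-r)\psi(r-r')\,\|h(r)\|\,\|h'(r')\|. \tag{18}
$$

By the local form of (7), either norm in (18) may be replaced by $\|\cdot\|_*$ centred at $x$.

We now compute $Q$ for fields independent of $x$. For a pair $e$ that differs at $x$, one has $(\pi(\sigma^+)+\pi(\sigma^-))\hat\rho_x=\delta w_e$. So (6) gives $\pi V^1_h=\kappa^2hS\pi$. By reversibility,

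$$
\mathcal T_1\pi=u(t)\,S\pi,\qquad \dot u=\kappa^2(h-u),\quad u(0)=0. \tag{19}
$$

The function $D(y,t)=(\mathcal T_1^2\pi)_t(\sigma(0)\sigma(y))$ then satisfies

$$
\partial_tD=2(\Delta-\kappa^2)D+8hu\,G(y),\qquad D(0,t)=D(\beta,t)=0,
$$

with $G(y)=\pi(S\hat\rho_0\sigma(y))$. Moreover $Q(h,h)=-\gamma D(2\delta,t)/(4\delta)$.

Summing (5) over $z$ gives $G=1-g+O(\delta)$. This is uniform in $\beta$, because $g'$ has bounded variation and bounded $L^1$ norm. The error changes $Q$ by $O(\delta\varepsilon^2)$, by the meeting-time bound of section 3.3.

The function $1-g$ vanishes at both ends and satisfies $(\kappa^2-\Delta)(1-g)=\kappa^2$. Expanding it in sines yields

$$
Q(h,h)(t)=-\int_0^tK_M(r)\,(hu)(t-r)\,dr+O(\delta\varepsilon^2), \tag{20}
$$

$$
K_M(r)=\frac{16\gamma\kappa^2}{\beta}\sum_{\substack{0<j<M\\ j\text{ odd}}}\cos^2\frac{j\pi}{2M}\,\cos\frac{j\pi}M\;\frac{e^{-2E_j^Mr}}{E^M_j},\qquad E_j^M=\kappa^2+\frac4{\delta^2}\sin^2\frac{j\pi}{2M}.
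$$

The limit of this kernel is

$$
K(r)=\frac{64\Gamma^2}\beta\sum_{j=1,3,5,\dots}\frac{e^{-2E_jr}}{E_j},\qquad E_j=4\Gamma^2+\frac{j^2\pi^2}{\beta^2}. \tag{21}
$$

Indeed, the $j$th terms differ by $O(\delta^2/(\beta E_j))$ in $L^1(dr)$, and $\sum_j8/(\beta E_j)=\chi$. So $\|K_M-K\|_{L^1}=O(\delta^2)$. The same series gives the Laplace transform

$$
\hat K(z)=\frac{8\Gamma^2}z\Big[\chi(\Gamma)-\chi\big(\sqrt{\Gamma^2+z/8}\big)\Big]. \tag{22}
$$

In the network, $s_\xi=\chi_Mu_\xi+O(\varepsilon^2)$ after time $t_\varepsilon$, and $u_\xi$ is linear in $\boldsymbol\xi$. Therefore $\chi_Mu_\xi=\boldsymbol\xi\cdot\mathbf m+O(\varepsilon^2)$. Substituting into (17) and (20), and using the exponential decay of $K$, we obtain a closed equation.

**Result 2.** *Let a Trotter-symmetric solution of (11) satisfy $|\mathbf m|\le\varepsilon$ on $[0,t]$, with $\varepsilon$ small and $t\ge C\log(1/\varepsilon)$. Then*

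$$
\begin{aligned}
\frac{d\mathbf m}{dt}={}&\kappa^2(\chi_MA-1)\mathbf m\\
&-\frac4\chi\int_0^tK(r)\,\mathbb E_\xi\Big[\boldsymbol\xi\,h_\xi(t)\,h_\xi(t-r)\,\big(\boldsymbol\xi\cdot\mathbf m(t-r)\big)\Big]dr+O(\varepsilon^4+\delta\varepsilon^3).
\end{aligned} \tag{23}
$$

In the same time unit, (1) has the same linear term as $M\to\infty$. Its cubic term, however, is the instantaneous expression $-4\hat K(0)\mathbb E_\xi[\boldsymbol\xi h_\xi^3]$.

Finitely many extra order parameters cannot restore the missing memory. Drive one ring at $M=\infty$ by a weak field of frequency $\omega$. By (19) and (20), the leading third harmonic of $s$ is $\hat K(2i\omega)$ times a rational function of $\omega$, and $\hat K$ has infinitely many poles. For a finite system of smooth differential equations near a linearly stable rest point, the response at each order is rational in $\omega$. No such system reproduces the ring.

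## 5. Limit cycles for asymmetric connections

### 5.1. The phase boundary

Here the state is Trotter-symmetric, and the overlap may have any size. For asymmetric $A$ there is no energy function. We use instead the relative entropy of a ring with respect to $\pi$. With $f=\mu/\pi$, which is positive for $t>0$, put

$$
\mathcal H=\pi(f\log f),\qquad \mathcal I=\mathcal E(f,\log f).
$$

We first prove the inequality

$$
\mathcal I\ge\beta\kappa^2s^2/\chi_M. \tag{24}
$$

In the stationary zero-field process, take $2n$ spins at distinct times. Start an independent killed backward walk from each, and remove two living walks whenever they meet. Since $\sigma^2=1$, the $2n$-point function is the probability that every walk is removed before it is killed.

On that event there is a pairing in which each pair meets before either member is killed. For a fixed pairing these $n$ events are independent, and their probabilities are two-point functions. Thus the $2n$-point function is at most its Wick sum.

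Odd correlations vanish. For $\Sigma=\int_0^tS\,dr$ and real $\lambda$ it follows that

$$
\mathbb E\,e^{\lambda\Sigma}\le e^{\lambda^2\mathbb E\Sigma^2/2}\le e^{\lambda^2t\beta\chi_M/\kappa^2}.
$$

By the Feynman–Kac formula and the Perron–Frobenius theorem, the top eigenvalue of the self-adjoint operator $\mathcal L_0+\lambda S$ is at most $\lambda^2\beta\chi_M/\kappa^2$. Testing with $\sqrt f$ gives

$$
\lambda\beta s-\mathcal E(\sqrt f,\sqrt f)\le\lambda^2\beta\chi_M/\kappa^2 .
$$

Optimizing over $\lambda$ and using $\mathcal I\ge4\mathcal E(\sqrt f,\sqrt f)$ proves (24).

Next we compute $d\mathcal H/dt$. From (2), the net flux from $\sigma^-$ to $\sigma^+$ is

$$
w_e\big[f_--f_++2\delta h(\theta_-f_-+\theta_+f_+)\big],\qquad \theta_\pm\ge0,\quad\theta_-+\theta_+=1+O(\delta h).
$$

Multiply by $\log(f_+/f_-)$ and sum over $e$. Any weighted mean of $f_\pm$ differs from the logarithmic mean $(f_+-f_-)/\log(f_+/f_-)$ by at most $|f_+-f_-|$. Using (6), we find

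$$
\frac{d\mathcal H}{dt}=-(1+O(\delta))\,\mathcal I+\beta\kappa^2hs+O(\delta^2h^2)\sum_ew_e|f_+-f_-| .
$$

Since $\sum_ew_e(f_++f_-)\le MR$, the Cauchy–Schwarz inequality bounds the last sum by $\sqrt{MR\,\mathcal I}$. The last term is therefore at most $C\sqrt\delta(\mathcal I+\beta h^2)$. With (24),

$$
\frac1{\beta\kappa^2}\frac{d\mathcal H}{dt}\le hs-\frac{s^2}{\chi_M}(1-C\sqrt\delta)+C\sqrt\delta\,h^2 .
$$

Now average over the sublattices. We have $\mathbb E_\xi[h_\xi s_\xi]=\mathbf m\cdot A\mathbf m$, so the antisymmetric part of $A$ drops out. Bessel's inequality gives $\mathbb E_\xi s_\xi^2\ge|\mathbf m|^2$. If $a$ is the largest eigenvalue of $(A+A^{\mathsf T})/2$, then

$$
\frac1{\beta\kappa^2}\frac d{dt}\mathbb E_\xi\mathcal H_\xi\le-\Big(\frac1{\chi_M}-a-C\sqrt\delta\Big)|\mathbf m|^2. \tag{25}
$$

When the bracket is positive, $\int_0^\infty|\mathbf m|^2dt$ is finite. Since $\mathbf m$ is Lipschitz in $t$, it tends to zero.

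Conversely, linearize (11) at the paramagnetic state $\mu_\xi=\pi$. By (3) and (4), this gives $\dot{\mathbf m}=\kappa^2(\chi_MA-1)\mathbf m$. For normal $A$, the number $a$ is the largest real part of an eigenvalue.

**Result 3.** *If $a\tanh\beta\Gamma<\Gamma$ and $M$ is large, then $\mathbf m(t)\to0$ from every Trotter-symmetric initial state. If $A$ is normal and $a\tanh\beta\Gamma>\Gamma$, the paramagnetic state is linearly unstable for all large $M$.*

### 5.2. The case of two patterns

The example of [7] is

$$
A=\begin{pmatrix}1&-1\\1&1\end{pmatrix}, \tag{26}
$$

for which $a=1$. Suppose $\chi>1$, and take a Trotter-symmetric state with $\mathbf m(0)\ne0$.

Merge each sublattice with the spin-reversed image of its opposite. Two rings remain. Their magnetizations are $y_1=m_1+m_2$ and $y_2=m_2-m_1$, and their fields are $h_1=y_1-y_2$ and $h_2=y_1+y_2$. By (3) and (4),

$$
\dot y_j=-k_jy_j+b_jh_j,\qquad k_j=\kappa^2+O(\delta^2h_j^2),\quad b_j=4\rho_j\big(1+O(\delta^2h_j^2)\big). \tag{27}
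$$

For fixed $M$, the coefficients are bounded and $b_j$ has a positive lower bound. Hence $\mathbf y$ never vanishes, and it crosses the coordinate axes only anticlockwise.

We first show that $\mathbf y$ stays away from zero. By (16), there are $\eta,t_2>0$, independent of $M$, with the following property. If $|\mathbf y|\le\eta$ throughout $[t-t_2,t]$, then $b_j(t)$ and $k_j(t)$ are so close to $\kappa^2\chi_M$ and $\kappa^2$ that $d|\mathbf y|/dt\ge c|\mathbf y|$. Here we used $\mathbf y\cdot\mathbf h=|\mathbf y|^2$.

By (9), we also have $d|\mathbf y|/dt\ge-C|\mathbf y|$ for $t\ge1$. So $|\mathbf y|$ exceeds $\eta$ at some time after $1$, and never again falls below $\eta e^{-Ct_2}$.

Next, $\mathbf y$ cannot remain in one quadrant. By the symmetry $(y_1,y_2)\mapsto(-y_2,y_1)$, it suffices to suppose that $y_1,y_2\ge0$ for all large $t$. Then $h_2\ge h_1$. A ring in a prescribed field forgets its initial law, since all flip rates are bounded below at fixed $M$. Monotonicity therefore gives

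$$
\limsup h_1=\limsup\,(y_1-y_2)\le0 .
$$

Comparison with a small constant field now gives $y_1\to0$. Integrating (27) for $j=1$ over unit intervals then gives $y_2\to0$. This contradicts the lower bound on $|\mathbf y|$.

Each quadrant of $\mathbf y$ is the region where one of $m_1,m_2,-m_1,-m_2$ is largest.

**Result 4.** *Take the matrix (26), large $M$, and any Trotter-symmetric state with $\mathbf m(0)\ne0$. If $\tanh\beta\Gamma<\Gamma$, the overlap tends to zero. If $\tanh\beta\Gamma>\Gamma$, the dominant pattern runs through $\xi^1\to\xi^2\to-\xi^1\to-\xi^2\to\cdots$ forever. In that case $\liminf|\mathbf m(t)|$ has a positive lower bound that depends only on $\beta$ and $\Gamma$.*

### 5.3. The amplitude equation

We now drop Trotter symmetry. Let $A$ be normal, with simple eigenvalues $a(1\pm i\nu)$, where $a,\nu>0$. Let all other eigenvalues have real part below $a$. Choose a unit eigenvector $\mathbf v$ for $a(1+i\nu)$. We approach the quantum critical point in the regime

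$$
a\chi_M=1+\varepsilon^2,\qquad \varepsilon\to0,\qquad\delta\to0,\qquad\kappa\varepsilon\beta\to L\in(0,\infty). \tag{28}
$$

Thus $\beta\to\infty$ and $\Gamma\to a$. No relation between $\delta$ and $\varepsilon$ is imposed. Write

$$
\mathbf m=\varepsilon\big(Ze^{i\omega t}\mathbf v+\text{c.c.}\big)+\mathbf m_\perp,\qquad\omega=\kappa^2\nu(1+\varepsilon^2),
$$

with $\mathbf m_\perp$ orthogonal to $\mathbf v$ and $\bar{\mathbf v}$. The slow variables are $X=Lx/\beta$ and $T=\kappa^2\varepsilon^2t$.

Consider solutions of (11), with arbitrary initial laws, such that $|\mathbf m|\le C\varepsilon$ on a bounded interval of $T$ starting at zero. For $T$ bounded away from zero, (17) gives

$$
\partial_t\mathbf m=\Delta\mathbf m+\kappa^2(\chi_MA-1)\mathbf m+4\mathbb E_\xi\big[\boldsymbol\xi h_\xi Q(h_\xi,h_\xi)\big]+o(\varepsilon^3),
$$

and $Q=O(\varepsilon^2)$. The linear part contracts $\mathbf m_\perp$ at a fixed rate in $t$, so $\mathbf m_\perp=O(\varepsilon^3)$. In the slow variables, $Z$ solves a lattice heat equation with bounded forcing. It is therefore equicontinuous, and subsequences converge uniformly.

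To identify the limit, fix $(x,t)$ and put $\zeta=a(1+i\nu)(\boldsymbol\xi\cdot\mathbf v)Z(X,T)$. Compare $h_\xi$ with the uniform field $\tilde h(r)=\varepsilon\zeta e^{i\omega r}+\text{c.c.}$ At bounded time lags, equicontinuity gives $\|h_\xi-\tilde h\|_*=o(\varepsilon)$, with the weight centred at $x$. By (18), replacing $h_\xi$ with $\tilde h$ changes $Q$ by $o(\varepsilon^2)$, uniformly in $(x,t)$. Then (19) and (20) give

$$
Q=-\varepsilon^2\bigg[\frac{2\hat K(0)|\zeta|^2}{1+\nu^2}+\Big(\frac{\hat K(2i\omega)\,\zeta^2e^{2i\omega t}}{1+i\nu}+\text{c.c.}\Big)\bigg]+o(\varepsilon^2).
$$

By (22), in the regime (28),

$$
\hat K(0)\to\frac1{2a},\qquad \hat K(2i\omega)\to\frac1{a\,(1+i\nu+\sqrt{1+i\nu})} .
$$

In the equation for $Z$, the terms that carry a nonzero power of $e^{i\omega t}$ tend weakly to zero. Collecting the remaining terms, we find that every limit solves the complex Ginzburg–Landau equation on a circle of length $L$:

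$$
\partial_TZ=\partial_X^2Z+Z-\Lambda|Z|^2Z, \tag{29}
$$

$$
\Lambda=\mathbb E_\xi|\boldsymbol\xi\cdot\mathbf v|^4\,\Big(1+i\nu+\frac{1+\nu^2}{1+i\nu+\sqrt{1+i\nu}}\Big). \tag{30}
$$

The same reduction of (1) has no diffusion term. Its coefficient is $\Lambda_1=\frac32(1+\nu^2)(1+i\nu)\,\mathbb E_\xi|\boldsymbol\xi\cdot\mathbf v|^4$. The denominator in (30) has real part above $2$, so $0<\operatorname{Re}\Lambda<\operatorname{Re}\Lambda_1$ for every $\nu>0$.

### 5.4. Breakdown of the static approximation

Let $n$ be an integer, and put

$$
q=\frac{2\pi n}L,\qquad P=1-q^2,\qquad\alpha=\frac{\operatorname{Im}\Lambda}{\operatorname{Re}\Lambda}.
$$

For $P>0$, equation (29) has the solutions

$$
Z_\varphi=\sqrt{P/\operatorname{Re}\Lambda}\;e^{i(qX-\alpha PT+\varphi)} .
$$

The corresponding overlaps $\mathbf W_\varphi=\varepsilon(Z_\varphi e^{i\omega t}\mathbf v+\text{c.c.})$ wind $n$ times as $x$ goes around the ring.

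Perturbations of wave number $k$ have growth rates

$$
-k^2-P\pm\sqrt{P^2+4q^2k^2+4i\alpha Pqk}.
$$

For $k=0$ these are $0$ and $-2P$. For $k\ne0$ both have negative real part exactly when

$$
(k^2+P)^2(k^2+2P-4q^2)>4\alpha^2P^2q^2 .
$$

This holds for all $k\neq0$ in the Eckhaus band [18],

$$
q^2(3+2\alpha^2)\le1. \tag{31}
$$

In a rotating frame the $Z_\varphi$ form a circle of equilibria. For a semilinear parabolic equation, such a circle attracts exponentially, with asymptotic phase, if zero is a simple eigenvalue and the rest of the spectrum lies in $\operatorname{Re}z\le-c$ [21, chapter 5]. So, under (31), a solution that starts within a small sup-distance $\eta$ of $Z_\varphi$ satisfies

$$
|Z-Z_{\varphi'}|\le C\eta e^{-cT},\qquad|\varphi'-\varphi|\le C\eta. \tag{32}
$$

We transfer this stability first to the flow and then to the finite network. Call an overlap path *$\eta$-close* on an interval of $T$ if it stays within $\eta\varepsilon$ of a single $\mathbf W_\varphi$ there, for all $x$.

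There are constants $C_1,T_0$ such that, for each small $\eta$ and all parameters far enough into (28), the following holds:

> (∗) A solution of (11) that is $2\eta$-close on $[0,1]$ is $C_1\eta$-close on $[0,T_0+1]$ and $\eta/2$-close on $[T_0,T_0+1]$.

To prove this, suppose that a sequence of solutions violates (∗). Stop each one when $\max_x|\mathbf m|$ reaches $|\mathbf W_\varphi|+\varepsilon$. By section 5.3, a subsequence converges for $T\ge1/2$, up to the stopping time, to a solution of (29). At $T=1$ this solution is within $2\eta$ of some $Z_\varphi$.

By (32), the stopping level is not reached when $\eta$ is small. For large enough $C_1$ and $T_0$, (32) also gives both conclusions of (∗) with room to spare. This is a contradiction.

The hypothesis of (∗) can be met by a weak cue. Draw ring $i$ independently from its Gibbs law in the static field

$$
h(x)=\boldsymbol\xi_i\cdot\mathbf W_0(x,0)/\chi_M. \tag{33}
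$$

We may regard this field as having acted at all negative times, so (17) holds from $t=0$ on. At $t=0$ it gives $(\kappa^2-\Delta)s=\kappa^2\chi_Mh+O(\varepsilon^3)$. Hence $\mathbf m(x,0)=\mathbf W_0(x,0)+O(\varepsilon^3)$. The same compactness argument now applies down to $T=0$, and its limit is $Z_0$. The flow is therefore $\eta/2$-close on $[0,1]$, far enough into (28).

For the finite network, restart (11) from the actual configuration at each slow time $jT_0$, $j\ge1$. The condition on $d_N$ in (12) fails with exponentially small probability. When it holds, $\hat{\mathbf m}$ stays within $\eta\varepsilon/2$ of the $j$th flow on $[jT_0,(j+1)T_0+1]$, except with probability $C'M^3e^{-c_0N}$. The constants $C',c_0$ may depend on $\varepsilon$ and $\eta$.

Suppose $\hat{\mathbf m}$ is $\eta$-close on $[jT_0,jT_0+1]$. The $j$th flow is then $2\eta$-close there. By (∗), $\hat{\mathbf m}$ is $\eta$-close on the next such interval, and $(C_1+1)\eta$-close in between. Induction, a union bound over $j$, and a rescaling of $\eta$ give our last result.

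**Result 5.** *Let $A$ be as in section 5.3. Fix $L>0$, an integer $n$ satisfying (31), and $\eta>0$. There is $\varepsilon_0>0$ with the following property. Suppose that $a\chi_M=1+\varepsilon^2$, and that $\varepsilon$, $\delta$ and $|\kappa\varepsilon\beta-L|$ are at most $\varepsilon_0$. Then there are $c',C'>0$, independent of $M$ and $N$, such that for $M\le e^{c'N}$ the network started from (33) is $\eta$-close on every unit interval of $T$ up to time $t=e^{c'N}$, with probability at least $1-C'e^{-c'N}$.*

For $n\ne0$, every slice recalls the sequence with amplitude near $\varepsilon\sqrt{2P/\operatorname{Re}\Lambda}$. The average over the slices is nevertheless at most $\eta\varepsilon$, because different slices are at different stages of the sequence. By (∗), these states are stable against small perturbations. No theory with a slice-independent overlap contains them. They coexist with the uniform cycle $n=0$, and the number of allowed $n$ grows linearly with $L$.

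For the matrix (26) we have $\nu=1$ and $|\boldsymbol\xi\cdot\mathbf v|=1$. Therefore

$$
\Lambda=1-i+\frac{2i}{\sqrt{1+i}}\approx1.644+0.554\,i,\qquad \Lambda_1=3+3i .
$$

For $M\to\infty$ in this regime, $\varepsilon^2\sim1-\Gamma$. To leading order, the uniform cycle has radius about $1.103\sqrt{1-\Gamma}$, whereas (1) predicts $0.816\sqrt{1-\Gamma}$. The cycle with winding number $n$ is stable for large $\beta$ and $M$ whenever $\beta\sqrt{1-\Gamma}$ is held at a value above $5.65\,|n|$.

## 6. Summary

We have derived the overlap flow of the quantum Monte Carlo process for Hopfield networks far from saturation, with no closure assumption. Equation (1) has the correct uniform fixed points. After rescaling time, it also has the correct linearization at the paramagnet for uniform perturbations. It misses the memory of the kink density and the diffusion in imaginary time. The first omission changes the size of the limit cycle at leading order, and the second hides a family of stable winding cycles. An entropy inequality gives the phase boundary even though the asymmetric network has no energy function.

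Results 3 and 4 assume Trotter-symmetric initial states. Result 5 concerns the vicinity of the quantum critical point, and it provides trapping neighbourhoods of the cycles without asserting a unique periodic orbit in each. All results concern the Monte Carlo process at fixed $p$, not Schrödinger evolution. We have not determined how far into the ordered phase the winding cycles persist.
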